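\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Quantitative uniqueness for parabolic equations]
{A short proof of quantitative uniqueness for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's bounds for the vanishing order of solutions to parabolic equations on compact manifolds, both for differentiable potentials and for bounded lower order terms. We prove one Carleman estimate by a direct integration by parts and apply it once. No chain of cylinders is needed, and the only analytic input is the classical interior estimate for parabolic equations.
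\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,g)$ be a compact connected smooth Riemannian manifold without boundary, of dimension $n\ge 2$, and let $\M^1=\M\times(-1,1)$. This paper is about how fast a solution of
\begin{equation}
\triangle_g u-\partial_t u-\tilde V(x,t)u=0\quad\mbox{on }\M^1 \label{eq1}
\end{equation}
or of
\begin{equation}
\triangle_g u-\partial_t u-W(x,t)\cdot\nabla u-V(x,t)u=0\quad\mbox{on }\M^1 \label{eq2}
\end{equation}
can vanish along a segment $\{x_0\}\times(-1,1)$. All functions are real valued. The coefficients $V$ and $W$ are bounded, and $\tilde V$ has one bounded derivative in each variable. As in \cite{Zhu18}, we write
\[
\|\tilde V\|_{C^{1,1}}=\sup|\tilde V|+\sup|\nabla\tilde V|+\sup|\partial_t\tilde V|.
\]

We begin with the elliptic background. Donnelly and Fefferman \cite{DF88} proved that an eigenfunction with eigenvalue $\lambda$ vanishes to order at most $C\sqrt\lambda$. For Schr\"odinger equations, the corresponding bound is $C(1+\|V\|_{C^1}^{1/2})$ by Bakri \cite{Bak12} and Zhu \cite{Zhu16}, and $C(1+\|V\|_{L^\infty}^{2/3})$ by Bourgain and Kenig \cite{BK05}. A bounded drift $W$ adds $C\|W\|_{L^\infty}^2$ to the last bound, see \cite{Bak13}, \cite{Dav14}.

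For parabolic equations, Vessella \cite{V03} and Escauriaza and Vessella \cite{EVe03} established three cylinder inequalities, which show that a nontrivial solution cannot vanish to infinite order along a time segment. Zhu \cite{Zhu18} made this quantitative, with the same exponents as in the elliptic case. Vanishing at a single time has been studied with Gaussian weights. We refer to \cite{CK17}, \cite{KL21} for frequency function arguments in the flat setting, and to \cite{AB22}, \cite{ABG24}, \cite{BG26} for variable coefficients. The last three papers give finer local information than \cite{Zhu18}, by means of a more elaborate Carleman estimate and a monotonicity lemma in time. We do not reprove those results.

Let $\mathbb B_r(x_0)$ be the geodesic ball and $Q_r(x_0)=\mathbb B_r(x_0)\times(-1,1)$. The vanishing order of $u$ at $x_0$ is the supremum of all $k$ such that $\sup_{Q_r(x_0)}|u|=O(r^k)$ as $r\to0$. Solutions are normalized by
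\begin{equation}
\|u(\cdot,0)\|_{L^\infty(\M)}\ge1\quad\mbox{and}\quad\|u\|_{L^\infty(\M^1)}\le C_0. \label{normal}
\end{equation}
Our aim is a short proof of the two main theorems of \cite{Zhu18}.

\begin{theorem}\label{th1}
Let $u$ satisfy \eqref{eq1} and \eqref{normal}, where $\|\tilde V\|_{C^{1,1}}\le M$ and $M\ge1$. There is a constant $C$, depending only on $\M$ and $C_0$, such that
\[
\sup_{Q_r(x_0)}|u|\ge r^{CM^{1/2}}\quad\mbox{for all }x_0\in\M\mbox{ and }0<r\le\tfrac12.
\]
In particular, the vanishing order is everywhere at most $CM^{1/2}$.
\end{theorem}

Spherical harmonics, viewed as stationary solutions, show that the exponent $\frac12$ cannot be lowered.

\begin{theorem}\label{th2}
Let $u$ satisfy \eqref{eq2} and \eqref{normal}, where $\|V\|_{L^\infty}\le M_0$, $\|W\|_{L^\infty}\le M_1$ and $M_0,M_1\ge1$. There is a constant $C$, depending only on $\M$ and $C_0$, such that
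\[
\sup_{Q_r(x_0)}|u|\ge r^{C(M_0^{2/3}+M_1^2)}\quad\mbox{for all }x_0\in\M\mbox{ and }0<r\le\tfrac12.
\]
In particular, the vanishing order is everywhere at most $C(M_0^{2/3}+M_1^2)$.
\end{theorem}

The proof in \cite{Zhu18} has three stages: a Carleman estimate in polar coordinates, three cylinder inequalities based on Vessella's exponential cut-off in time, and an iteration along a chain of cylinders. We simplify each of them.

First, we split the conjugated operator using the drift Laplacian of a suitable measure. The cross term is then positive by itself, and $\partial_t$ contributes nothing to it unless it falls on the potential. No estimate for $\partial_tu$ and no auxiliary multiplier are needed. Second, we cut off in time by $(1-4t^2)_+^\tau$, where $\tau$ is the Carleman parameter. The resulting error is handled by a one-line inequality. Third, we pull the equation back to one large Euclidean ball, which contains preimages both of $x_0$ and of a point where $|u|\ge1$. This replaces the chain.

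Several ingredients come from earlier work. The spatial weight is that of \cite{EVe03}. It is also used in \cite{BK05} and, on balls of any radius, in \cite{NRT15}. For $\tilde V=0$, our Carleman estimate is essentially the one in \cite{EVe03}, and Rellich identities are a standard tool for such estimates. The density $|x|^{4-n}$ appears in \cite{V03}, \cite{Zhu18}, and our splitting takes the place of a completion of squares there. Keeping a differentiable potential inside the operator is the device of \cite{DF88}, \cite{Bak12}, \cite{Zhu18}. Powers of a quadratic cut-off were used in the space variable in \cite{Ku00}, \cite{Zhu16}. Working with one weight on a large domain is in the spirit of \cite{FI96} and \cite{BK05}.

Section 2 contains the Carleman estimate. In Section 3 we deduce a lower bound for solutions in a Euclidean ball, and in Section 4 we transfer it to $\M$. The letters $c$ and $C$ stand for positive constants which may change from line to line. In Sections 2 and 3 they depend only on $n$ and on the numbers $R$ and $\Lambda$ introduced below.

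\section{Carleman estimate}

Let $R\ge4$, let $B_R\subset\mathbb R^n$ be the ball of radius $R$ centered at $0$, and write $\rho=|x|$. Let $A(x)=(a^{ij}(x))$ be a symmetric Lipschitz matrix on $B_R$ with
\begin{equation}
A(0)=I,\qquad\Lambda^{-1}I\le A\le\Lambda I,\qquad|\nabla A|\le\Lambda. \label{AA}
\end{equation}
We consider the operator
\[
Pu=\dv(A\nabla u)-\partial_tu-\tilde Vu\quad\mbox{in }B_R\times(-1,1).
\]
For a constant $\lambda>0$, define a weight and a measure by
\[
w(\rho)=\exp\Big(\int_{R-2}^{\rho}\frac{e^{-\lambda s}}{s}\,ds\Big),\qquad
d\mu=m\,dxdt,\qquad m=\rho^{4-n}e^{2\lambda\rho}.
\]
The function $w$ is increasing and $w(R-2)=1$. The derivative of $\log(w/\rho)$ lies in $[-\lambda,0]$. Hence, once $\lambda$ is fixed, $c\rho\le w\le C\rho$ in $B_R$.

\begin{theorem}\label{th3}
There are constants $\lambda$ and $C$, depending only on $n$, $R$ and $\Lambda$, such that
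\begin{equation}
\int w^{-2\tau}\big(\tau\rho^{-1}|\nabla f|^2+\tau^3\rho^{-3}f^2\big)\,d\mu\le C\int w^{-2\tau}(Pf)^2\,d\mu \label{carle}
\end{equation}
for all $\tau\ge C(1+\|\tilde V\|_{C^{1,1}}^{1/2})$ and all $f\in W^{2,1}_2$ with compact support in $(B_R\setminus\{0\})\times(-1,1)$.
\end{theorem}

Set $\kappa=\rho^{-2}Ax\cdot x$ and
\[
X=A\nabla\log w=e^{-\lambda\rho}\rho^{-2}Ax,\qquad
q=X\cdot\nabla\log w=e^{-2\lambda\rho}\rho^{-2}\kappa,\qquad
Lv=m^{-1}\dv(mA\nabla v).
\]
The density $m$ is chosen to make the following lemma true.

\begin{lemma}\label{le1}
There is $\lambda=\lambda(n,R,\Lambda)$ such that, for all $v\in C_0^\infty((B_R\setminus\{0\})\times(-1,1))$,
\[
2\int Lv\,(X\cdot\nabla v)\,d\mu\ge c\int\rho^{-1}|\nabla v|^2\,d\mu,\qquad
2\int qv\,(X\cdot\nabla v)\,d\mu\ge c\int\rho^{-3}v^2\,d\mu.
\]
\end{lemma}

\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ do not depend on $\lambda$. By \eqref{AA}, we have $A=I+O(\rho)$, $\kappa=1+O(\rho)$, $\nabla\kappa=O(1)$ and $\kappa\ge\Lambda^{-1}$. Two integrations by parts give the Rellich identity
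\[
2\int Lv\,(X\cdot\nabla v)\,d\mu=\int\Big[\partial_k(mX^ka^{ij})\,\partial_iv\,\partial_jv-2m\,a^{ij}\,\partial_iX^k\,\partial_jv\,\partial_kv\Big]dxdt.
\]
Since $mX=\rho^{2-n}e^{\lambda\rho}Ax$ and $\dv(Ax)=n+O(\rho)$, we find
\begin{align*}
\partial_k(mX^ka^{ij})&=\rho^{2-n}e^{\lambda\rho}\big[(2+\lambda\rho\kappa)a^{ij}+O(\rho)\big],\\
m\,\partial_iX^k&=\rho^{2-n}e^{\lambda\rho}\big[a^{ki}-(2+\lambda\rho)\rho^{-2}x_i(Ax)_k+O(\rho)\big].
\end{align*}
So the integrand in the Rellich identity is $\rho^{2-n}e^{\lambda\rho}$ times
\[
\lambda\rho\kappa\,A\nabla v\cdot\nabla v+2(A-A^2)\nabla v\cdot\nabla v+2(2+\lambda\rho)\rho^{-2}(Ax\cdot\nabla v)^2+O(\rho)|\nabla v|^2.
\]
As $A-A^2=O(\rho)$, this expression is at least $(\lambda\Lambda^{-2}-C)\rho|\nabla v|^2$.

Next, $2\int qv\,(X\cdot\nabla v)\,d\mu=-\int\dv(mqX)\,v^2\,dxdt$, and $mqX=e^{-\lambda\rho}\rho^{-n}\kappa Ax$. We have $\dv(\rho^{-n}x)=0$, $\kappa A-I=O(\rho)$ and $\nabla(\kappa A)=O(1)$. Therefore
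\[
-\dv(mqX)=e^{-\lambda\rho}\rho^{1-n}\big[\lambda\kappa^2+O(1)\big]\ge e^{-\lambda\rho}\rho^{1-n}(\lambda\Lambda^{-2}-C).
\]
Fix $\lambda=\Lambda^2(C+1)$. Then $m$ is comparable to $\rho^{4-n}$ in $B_R$, and both inequalities follow.
\end{proof}

From now on $\lambda$ is fixed as in Lemma \ref{le1}, and constants may depend on it.

\begin{proof}[Proof of Theorem \ref{th3}]
By density we may take $f$ smooth. Let $\tau\ge2$, $v=w^{-\tau}f$ and
\[
J=\int\big(\tau\rho^{-1}|\nabla v|^2+\tau^3\rho^{-3}v^2\big)\,d\mu.
\]
Since $w^{-\tau}|\nabla f|\le|\nabla v|+\tau\rho^{-1}|v|$, the left side of \eqref{carle} is at most $3J$. The product rule gives
\[
w^{-\tau}Pf=\dv(A\nabla v)+2\tau X\cdot\nabla v+(\tau^2q+\tau\dv X-\tilde V)v-\partial_tv.
\]
From the formulas for $m$, $X$ and $q$, we have $A\nabla\log m=(4-n)X+O(1)$ and $\dv X=(n-2)q+O(\rho^{-1})$. Thus $w^{-\tau}Pf=Sv+Tv+E$, where
\[
Sv=Lv+\sigma qv-\tilde Vv,\qquad Tv=\alpha X\cdot\nabla v-\partial_tv,\qquad|E|\le C\big(|\nabla v|+\tau\rho^{-1}|v|\big),
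\]
with $\sigma=\tau(\tau+n-2)\ge\tau^2$ and $\alpha=2\tau+n-4\ge\tau$. In particular $\int E^2d\mu\le C\tau^{-1}J$.

The cross term $2\int Sv\,Tv\,d\mu$ has three parts. By Lemma \ref{le1},
\[
2\alpha\int(Lv+\sigma qv)(X\cdot\nabla v)\,d\mu\ge cJ.
\]
Since $A$, $q$ and $m$ do not depend on $t$,
\begin{equation}
-2\int(Lv+\sigma qv)\,\partial_tv\,d\mu=\int\partial_t\big(A\nabla v\cdot\nabla v-\sigma qv^2\big)\,d\mu=0. \label{time}
\end{equation}
Finally, $|mX|+|\dv(mX)|\le Cm\rho^{-2}$, so
\[
-2\int\tilde Vv\,Tv\,d\mu=\int\big(\alpha\dv(m\tilde VX)-m\,\partial_t\tilde V\big)v^2\,dxdt\ge-C\tau^{-2}\|\tilde V\|_{C^{1,1}}J.
\]
We add these three relations and use $2\,Sv\,Tv\le(Sv+Tv)^2\le2w^{-2\tau}(Pf)^2+2E^2$. The result is
\[
\big(c-C\tau^{-2}\|\tilde V\|_{C^{1,1}}-C\tau^{-1}\big)J\le2\int w^{-2\tau}(Pf)^2\,d\mu,
\]
which gives \eqref{carle} in the stated range of $\tau$.
\end{proof}

\section{Lower bounds on small cylinders}

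To cover both theorems at once, we study weak solutions of
\begin{equation}
Pu=W\cdot\nabla u+Vu\quad\mbox{in }B_R\times(-1,1) \label{local}
\end{equation}
with $|u|\le C_0$, where $C_0\ge1$, and we put
\begin{equation}
K=1+\log C_0+\|\tilde V\|_{C^{1,1}}^{1/2}+\|V\|_{L^\infty}^{2/3}+\|W\|_{L^\infty}^2. \label{KK}
\end{equation}
We use the following classical facts, see \cite[Chapters III and IV]{LSU68}. The solution $u$ is locally in $W^{2,1}_2$, and $u$ and $\nabla u$ are continuous. If $0<\delta\le\frac1{2K}$ and the cylinder $Z_\delta(x,t)=B_\delta(x)\times(t-\delta^2,t]$ lies in $B_R\times(-1,1)$, then
\begin{equation}
|u(x,t)|+\delta|\nabla u(x,t)|\le C\delta^{-\frac{n+2}2}\|u\|_{L^2(Z_\delta(x,t))}\le C\sup_{Z_\delta(x,t)}|u|. \label{interior}
\end{equation}
This is the interior estimate on the unit cylinder, rescaled. Its constant does not depend on $K$, because $\delta\|W\|_{L^\infty}\le1$ and $\delta^2\|V+\tilde V\|_{L^\infty}\le1$.

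\begin{lemma}\label{le2}
Let $u$ solve \eqref{local} with $|u|\le C_0$. Suppose that $|u(\bar x,0)|\ge1$ at some point with $|\bar x|\le R-3$. Then
\[
\sup_{B_r\times(-1,1)}|u|\ge r^{CK}\quad\mbox{for }0<r\le\tfrac12.
\]
\end{lemma}

\begin{proof}
Denote the supremum by $\epsilon$. Let $\tau=C_1K$, where $C_1\ge2$ is a large constant depending only on $n$, $R$ and $\Lambda$. The constants $c$ and $C$ below do not depend on $C_1$.

Take a smooth function $0\le\chi(x)\le1$ which equals $1$ for $\frac r2\le\rho\le R-2$ and vanishes for $\rho\le\frac r4$ and for $\rho\ge R-1$. We require, for $j=1,2$, that $|\nabla^j\chi|\le Cr^{-j}$ in the inner annulus $\frac r4\le\rho\le\frac r2$ and $|\nabla^j\chi|\le C$ in the outer annulus $R-2\le\rho\le R-1$. Set
\[
\theta(t)=(1-4t^2)_+,\qquad f=\chi\,\theta^\tau u.
\]
By \eqref{local},
\[
Pf=W\cdot\nabla f+Vf-\tau\theta'\theta^{\tau-1}\chi u+\theta^\tau G,
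\]
where $G=2A\nabla\chi\cdot\nabla u+u\dv(A\nabla\chi)-uW\cdot\nabla\chi$.

Considering separately the cases $\theta\ge w$ and $\theta\le w$, we see that $\theta^{\tau-1}\le w^{-1}(\theta^\tau+w^\tau)$. Since $|\theta'|\le4$ and $w\ge c\rho$, the error from the cut-off in time satisfies
\[
|\tau\theta'\theta^{\tau-1}\chi u|\le C\tau\rho^{-1}\big(|f|+C_0w^\tau\big).
\]
The function $\theta^\tau G$ is supported in the two annuli and in $|t|\le\frac12$. In the outer annulus $w\ge1$, and \eqref{interior} with $\delta=1/\tau$ gives $|G|\le C\tau C_0$. In the inner annulus $w\ge cr$, and \eqref{interior} with $\delta=r/\tau$ gives $|G|\le C\tau r^{-2}\epsilon$. Recall that $r\le\frac12$, so constants can be absorbed in negative powers of $r$. Altogether,
\[
|Pf|\le K^{1/2}|\nabla f|+\big(K^{3/2}+C\tau\rho^{-1}\big)|f|+C\tau\rho^{-1}w^\tau\big(C_0+r^{-C\tau}\epsilon\big).
\]

We insert this in \eqref{carle}. The terms containing $f$ and $\nabla f$ contribute at most $CK/\tau=C/C_1$ times the left side of \eqref{carle}, so they are absorbed when $C_1$ is large. Since $\int\rho^{-2}d\mu\le C$ and $\rho^{-3}m\ge c$, we are left with
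\begin{equation}
\|w^{-\tau}f\|_{L^2(dxdt)}\le C\big(C_0+r^{-C\tau}\epsilon\big). \label{upper}
\end{equation}

Now consider $Z=Z_{1/\tau}(\bar x,0)$. In $Z$ we have $w\le w(R-\frac52)\le e^{-c}$ and $\theta^\tau\ge1-4\tau^{-3}\ge\frac12$. Moreover, $|u|\le\epsilon$ at the points of $Z$ where $\chi\neq1$. Hence
\[
|u|\le\epsilon+2e^{-c\tau}w^{-\tau}|f|\quad\mbox{in }Z.
\]
By \eqref{interior} and \eqref{upper},
\[
1\le|u(\bar x,0)|\le C\epsilon+C\tau^{\frac{n+2}2}e^{-c\tau}\big(C_0+r^{-C\tau}\epsilon\big).
\]
Because $K\ge1+\log C_0$, we can fix $C_1$ so large that $C\tau^{\frac{n+2}2}e^{-c\tau}\le\frac1{2C_0}$. Then $1\le(2C+r^{-C\tau})\epsilon$, and the lemma follows.
\end{proof}

\section{Propagation along a geodesic}

Solutions can be pulled back by any local diffeomorphism, injective or not. We use this to reach every point of $\M$ from a single ball.

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
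Both \eqref{eq1} and \eqref{eq2} are cases of
\[
\triangle_gu-\partial_tu-\tilde Vu=W\cdot\nabla u+Vu\quad\mbox{on }\M^1.
\]
Define $K$ by \eqref{KK}, with the norms taken over $\M^1$, and let $R=\operatorname{diam}\M+4$. In this proof $C$ depends only on $\M$.

Given a point $x_0$ and an orthonormal frame $e=(e_1,\dots,e_n)$ at $x_0$, let $\gamma:\mathbb R\to\M$ be the geodesic with $\gamma(0)=x_0$ and $\gamma'(0)=e_1$. Let $e_i(s)$ be the parallel transport of $e_i$ along $\gamma$. The Fermi map
\[
\Phi_e(s,z_2,\dots,z_n)=\exp_{\gamma(s)}\Big(\sum_{i=2}^nz_ie_i(s)\Big)
\]
is smooth in $(e,s,z)$, and its differential at $(s,0)$ is an isometry. The bundle of orthonormal frames of $\M$ is compact. So there is $\eta>0$, depending only on $\M$, such that $d\Phi_e$ is invertible whenever $|s|\le R$ and all $|z_i|\le\eta$. It follows that
\[
F(y)=\Phi_e\big(y_1,\ \eta\tanh(y_2/\eta),\dots,\ \eta\tanh(y_n/\eta)\big)
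\]
is a local diffeomorphism on $\overline{B_R}$, and $dF(0)$ is an isometry. Also $d(F(y),x_0)\le2|y|$.

The metrics $h=F^*g$ on $\overline{B_R}$ depend smoothly on $e$. By compactness again, $A=(h^{ij})$ satisfies \eqref{AA} with $\Lambda$ depending only on $\M$. Furthermore, $|dF|+|dF^{-1}|\le C$, and
\[
\triangle_h=\dv(A\nabla\,\cdot\,)+b\cdot\nabla,\qquad b=A\nabla\log\sqrt{\det h},\qquad|b|\le C.
\]
Thus $u(F(y),t)$ solves an equation of the form \eqref{local}, with the pulled back potentials and with drift $dF^{-1}W-b$. The quantity \eqref{KK} for this equation is at most $CK$.

By \eqref{normal}, there is $\bar x\in\M$ with $|u(\bar x,0)|\ge1$. Choose the frame at $x_0$ so that $\gamma(\ell)=\bar x$, where $\ell=d(x_0,\bar x)\le R-4$. Then $F(\ell,0,\dots,0)=\bar x$, so Lemma \ref{le2} applies. Since $F(B_{r/2})\subset\mathbb B_r(x_0)$, we conclude that
\[
\sup_{Q_r(x_0)}|u|\ge(r/2)^{CK}\ge r^{2CK}\quad\mbox{for }0<r\le\tfrac12.
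\]
Theorem \ref{th1} is the case $V=0$, $W=0$, and Theorem \ref{th2} is the case $\tilde V=0$.
\end{proof}

We close with the variants mentioned at the end of \cite{Zhu18}.

\begin{remark}\label{rem1}
The interval $(-1,1)$ may be replaced by $(-T_0,T_0)$ for any $0<T_0<1$, with $C$ depending also on $T_0$. Indeed, $u(x,T_0t)$ solves an equation of the same form for the metric $g/T_0$.
\end{remark}

\begin{remark}
The upper bound in \eqref{normal} may be replaced by $\|u\|_{L^2(\M^1)}\le C_0$ with $C_0\ge1$. By \eqref{interior} in local coordinates, $|u|\le CK^{\frac{n+2}2}C_0$ for $|t|<\frac12$. The logarithm of this bound is at most $CK$, so it suffices to apply Remark \ref{rem1} with $T_0=\frac12$.
\end{remark}

\begin{remark}
Theorem \ref{th3} and Lemma \ref{le2} remain valid for matrices $A(x,t)$ which satisfy \eqref{AA} for each $t$ and have $|\partial_tA|\le\Lambda$. The only change is that the left side of \eqref{time} equals $\int(\sigma v^2\partial_tq-\partial_tA\nabla v\cdot\nabla v)\,d\mu$, which is $O(\tau^{-1}J)$. The condition $A(0,t)=I$ can be arranged near $0$ by the substitution $x=A(0,t)^{1/2}y$, at the cost of a bounded drift.
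\end{remark}

\end{document}
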